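# Short proofs for the Schrödinger system with K-wise interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Giaretto–Soave threshold theorem for ground states of a Schrödinger system with $K$-wise interaction. We also reprove their theorems on fully non-trivial solutions and on the strong competition limit. The proofs use no moving planes, Ekeland principle, Palais–Smale condition or segregation theory. They also settle four questions left open in the original paper.

## 1. Results

Let $d\ge2$, $K\ge3$, $q\ge1$, $\lambda_i,\mu_i>0$ and $\beta\in\mathbb R$. Put $p=Kq$, and assume $p<2d/(d-2)$ if $d\ge3$. We study weak solutions $u\in H^1(\mathbb R^d,\mathbb R^K)$ of
$$-\Delta u_i+\lambda_iu_i=f_i(u):=\mu_i|u_i|^{p-2}u_i+\beta|u_i|^{q-2}u_i\prod_{j\ne i}|u_j|^q,\qquad i=1,\dots,K.\tag{1}$$
For $q=1$ we read $|s|^{q-2}s$ as $\operatorname{sgn}s$, with $\operatorname{sgn}0=0$.

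Set $r=p/2\ge3/2$, $\kappa=\frac12-\frac1p$, $m=(\mu_1\cdots\mu_K)^{1/K}$, and
$$a_i=a_i(u_i)=\int|\nabla u_i|^2+\lambda_iu_i^2,\qquad b_i=b_i(u_i)=\mu_i\int|u_i|^p,\qquad P=\int\prod_i|u_i|^q.$$
With $A=\sum a_i$ and $F_\beta=\sum b_i+K\beta P$, the energy is $I_\beta=A/2-F_\beta/p$. The Nehari sets are
$$\begin{aligned}
\mathcal N_\beta&=\{u\ne0:\ A=F_\beta\},\\
\mathcal M_\beta&=\{u:\ u_i\ne0,\ a_i=b_i+\beta P\ \text{ for all } i\},\\
\mathcal M_{-\infty}&=\{u\text{ radial}:\ P=0,\ u_i\ne0,\ a_i=b_i\ \text{ for all } i\}.
\end{aligned}$$
Let $\mathcal M^{\rm rad}_\beta$ be the radial part of $\mathcal M_\beta$. On each of these sets the energy equals $\kappa A$. Its infima on $\mathcal N_\beta$, $\mathcal M_\beta$, $\mathcal M_\beta^{\rm rad}$, $\mathcal M_{-\infty}$ are denoted by $\ell_\beta$, $k_\beta$, $k_\beta^{\rm rad}$, $k_{-\infty}$.

Every nonzero solution lies in $\mathcal N_\beta$. Every *fully non-trivial* solution (all $u_i\neq0$) lies in $\mathcal M_\beta$. A *ground state* is a nonzero solution of least energy. We call $u$ *positive* if all its components are positive.

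Finally, define
$$\alpha_i=\inf\{a_i(v):v\ne0,\ a_i(v)\le b_i(v)\},\qquad \alpha=\min_i\alpha_i,\qquad\Lambda=\sum_i\alpha_i,$$
$$D=\alpha^{1-r}A^r-\sum_ib_i,\qquad \bar\beta=\inf_{P(u)>0}\frac{D(u)}{KP(u)}.$$
Thus $\kappa\alpha_i$ is the $i$-th scalar ground state energy. In the notation of Giaretto and Soave [GS], $\alpha^{1-r}=\bar S^{-Kq/2}$, so $\bar\beta$ is their threshold.

The main theorem is the following.

**Theorem A** ([GS, Theorem 1.1, Proposition 1.3, Theorem 1.5]). *We have $\bar\beta>0$. For every $\beta$, the level $\ell_\beta$ is positive and is attained by a solution. Moreover:*

1. *If $\beta<\bar\beta$, every ground state has exactly one nonzero component.*
2. *If $\beta>\bar\beta$, every ground state is positive and radial, up to a translation and changes of sign of components.*
3. *If $\beta=\bar\beta$, there is a positive radial ground state.*

The next two theorems contain all the remaining main results of [GS].

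**Theorem B** ([GS, Theorems 1.7–1.9]).

1. *If $\beta<0$, then $k_\beta=\kappa\Lambda$, and this level is not attained.*
2. *If $\beta<0$, then $k_\beta^{\rm rad}$ is attained by a nonnegative solution.*
3. *If $q\ge2$ and $0<\beta<\beta_*:=m(1-\frac2p)(\alpha/\Lambda)^{r-1}$, then $k_\beta=k_\beta^{\rm rad}$, and this level is attained by a positive radial solution.*

The solution in (2) therefore has least energy among fully non-trivial radial solutions. The one in (3) has least energy among all fully non-trivial solutions.

**Theorem C** ([GS, Theorems 1.10, 1.11]).

1. *The level $k_{-\infty}$ is attained, and $k_\beta^{\rm rad}\to k_{-\infty}$ as $\beta\to-\infty$. If $\beta_n\to-\infty$ and $u^n$ attains $k_{\beta_n}^{\rm rad}$, then along a subsequence $u^n$ converges strongly in $H^1$ to a minimizer for $k_{-\infty}$, and $\beta_nP(u^n)\to0$.*
2. *Let $v$ be any minimizer for $k_{-\infty}$. After changing signs and relabelling, $v\ge0$, $v_1v_2=0$, and $v_3,\dots,v_K$ are positive scalar ground states. The function $v_1-v_2$ has least energy among the radial sign-changing solutions of*
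$$-\Delta z+\lambda_1z^+-\lambda_2z^-=\mu_1(z^+)^{p-1}-\mu_2(z^-)^{p-1}.\tag{2}$$
*In particular, $-\Delta v_i+\lambda_iv_i=\mu_iv_i^{p-1}$ on $\{v_i>0\}$ for every $i$.*

### Previous work and what is new

The threshold theorem for two components goes back to Maia–Montefusco–Pellacci [MMP] and Mandel [M]. For $K\ge3$, the only proofs of the above results that I know are those of [GS]. Fan, Giaretto and Soave [FGS1, FGS2] have since studied the Sobolev-critical problem. They treat the competitive case $q=1$, where the energy is not differentiable, by nonsmooth critical point theory.

The simplifications are as follows.

| Step | Proof in [GS] | Proof here |
|---|---|---|
| $\bar\beta>0$ | Hyperspherical coordinates and several asymptotic regimes | The single line (6) |
| Existence and symmetry of ground states | Referred to an adaptation of [MMP] and to the moving plane theorem of [BS] | Proved directly by symmetrization and reflection |
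| B(2), B(3) | Partition bound, Gershgorin's theorem, manifold structure, Ekeland's principle, constrained Palais–Smale condition | Minimization of a norm on a weakly closed set, and identity (10) |
| C(1) | Fibering maps and a separate existence proof | The constraint sets are nested |
| C(2) | Domain monotonicity, removal of a singularity, case analysis, quoted segregation theory | Among intervals with no common point, two are disjoint; then one perturbation |

The statements are also stronger. In [GS], A(3) is proved only for $q>2$, and the equality $k_\beta=k_\beta^{\rm rad}$ in B(3) is left open. Our range of $\beta$ in B(3) contains theirs (see the end of Section 4).

Section 6, which is not needed for Theorems A–C, answers two more of their questions. One is the problem posed after their Theorem 1.7. The other is the numerical conjecture in their Remark 1.4.

**Theorem D.**

1. *The conclusion of B(3) also holds for $1\le q<2$, provided*
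$$0<\beta<\beta_*\,\frac{\alpha}{\Lambda}\Big(\frac{2-q}{p-q}\Big)^{1/(r-1)}.$$
2. *We have $\bar\beta\ge m(K^{r-1}-1)$, with equality if the pairs $(\lambda_i,\mu_i)$ all coincide.*

## 2. Standard facts

We use the following classical facts; see [GT, LL, W].

**Compactness.** The embedding $H^1_{\rm rad}(\mathbb R^d)\subset L^p$ is compact (Strauss). So along a weakly convergent radial sequence, $b_i$ and $P$ converge, while $a_i$ is lower semicontinuous.

**Symmetrization.** Replacing each $u_i$ by the symmetric decreasing rearrangement of $|u_i|$ preserves $b_i$ and does not increase $a_i$. It does not decrease $P$, by the layer-cake formula and $|\bigcap E_i|\le\min|E_i|=|\bigcap E_i^*|$.

**Regularity and positivity.** Suppose $u\in H^1$ solves $-\Delta u_i+\lambda_iu_i=g_i$, with $|g_i|\le C|u|^{p-1}$ for all $i$. Then $u$ is $C^1$ and tends to $0$ at infinity. If also $u_i,g_i\ge0$ and $u_i\ne0$, then $u_i>0$. Positive solutions of (1) are smooth.

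**The scalar problem.** The number $\alpha_i$ is positive and is attained by a positive radial function $w_i$. Every minimizer has no zeros and is a ground state of $-\Delta v+\lambda_iv=\mu_i|v|^{p-2}v$. In particular it satisfies $a_i=b_i=\alpha_i$.

Rescaling in the definition of $\alpha_i$, and Hölder's inequality, give
$$b_i\le\alpha_i^{1-r}a_i^r\le\alpha^{1-r}a_i^r,\tag{3}$$
$$mP\le\prod_ib_i^{1/K}\le\alpha^{1-r}\prod_ia_i^{q/2}.\tag{4}$$
By (3), for $c>0$,
$$u_i\ne0\ \text{ and }\ b_i\ge c\,a_i\quad\Longrightarrow\quad a_i\ge c^{1/(r-1)}\alpha_i .\tag{5}$$

## 3. Proof of Theorem A

**Step 1: the threshold is positive.** Both $D$ and $P$ are homogeneous of degree $p$. Normalize $A=1$, and relabel so that $a_1=\max a_i$. Since $r\ge3/2$, we have $a_i^r\le a_i\sqrt{a_1}$. So (3) and (4) give
$$\alpha^{r-1}D\ \ge\ 1-\sum_i a_i^r\ \ge\ 1-\sqrt{a_1}\ \ge\ \frac{1-a_1}2\ \ge\ \sqrt{a_2a_3}\ \ge\ \prod_i a_i^{q/2}\ \ge\ \alpha^{r-1}mP.\tag{6}$$
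Hence $\bar\beta\ge m/K$. The same line shows that $D\ge0$, and that $D>0$ whenever two components are nonzero.

**Step 2: the dichotomy.** On $\mathcal N_\beta$ we have
$$D-K\beta P=A\big((A/\alpha)^{r-1}-1\big).\tag{7}$$

If $\beta\le\bar\beta$, the left side is nonnegative, so $A\ge\alpha$. Equality holds for the solution whose only nonzero component is $w_i$, where $\alpha_i=\alpha$. Thus $\ell_\beta=\kappa\alpha$ is attained by a solution.

If $\beta<\bar\beta$, a minimizer satisfies $K\beta P=D\ge K\bar\beta P$. This forces $P=D=0$, and A(1) follows from Step 1.

If $\beta>\bar\beta$, some $u$ has $D<K\beta P$, and a multiple of it lies in $\mathcal N_\beta$. By (7), $\ell_\beta<\kappa\alpha$. By (7) again, every minimizer has $P>0$.

**Step 3: existence and positivity.** Let $\beta>0$ and $L=\ell_\beta/\kappa$. Since $F_\beta\le CA^r$, we have $L>0$. Rescaling onto $\mathcal N_\beta$ gives
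$$F_\beta(v)\le L^{1-r}A(v)^r\quad\text{for all }v.\tag{8}$$
So any $u$ with $A(u)\le L\le F_\beta(u)$ has $A(u)=F_\beta(u)=L$ and is a minimizer. We obtain such a $u$, radial and nonnegative, by symmetrizing a minimizing sequence and taking a weak limit.

Now let $u\ge0$ be any minimizer with $P>0$. Equality holds in (8) at $u$. Differentiating there gives $F_\beta'(u)=rA'(u)$, which is (1), and so $u$ is positive. (If $q=1$, first replace $P(v)$ in (8) by the smooth functional $\int\prod v_i$. This is at most $P(v)$, with equality at $u$. The resulting equations give $u_i>0$, and so coincide with (1).)

For $\beta>\bar\beta$, this applies to $(|u_1|,\dots,|u_K|)$ for every ground state $u$. Since $u$ is continuous, each component has a strict constant sign.

**Step 4: symmetry.** We use polarization, in the spirit of [BWW]. Let $\beta>\bar\beta$ and let $u$ be a positive ground state. Translate it so that $u_1$ has its maximum at $0$. Let $H$ be an open half-space with $0\in\partial H$, and let $\sigma$ be the reflection in $\partial H$. Define
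$$v_i=\max(u_i,u_i\circ\sigma)\ \text{ on }H,\qquad v_i=\min(u_i,u_i\circ\sigma)\ \text{ off }H.$$
This preserves $a_i$ and $b_i$. It does not decrease $P$, because for nonnegative numbers
$$\prod\max(s_i,t_i)+\prod\min(s_i,t_i)\ge\prod s_i+\prod t_i.$$
(Grouping the factors by the sign of $s_i-t_i$ reduces this to two factors.) By Step 3, $v$ is also a positive solution.

On $H$ we have $v\ge v\circ\sigma$, and $f_1$ is strictly increasing in each variable on $(0,\infty)^K$. So the function $z=v_1-v_1\circ\sigma=|u_1-u_1\circ\sigma|$ satisfies
$$-\Delta z+\lambda_1z=f_1(v)-f_1(v\circ\sigma)\ge0\quad\text{in }H.$$
Since $\nabla u_1(0)=0$, we have $z(x)=o(|x|)$. The strong maximum principle and Hopf's lemma force $z\equiv0$. Then $f_1(v)=f_1(v\circ\sigma)$, so $v=v\circ\sigma$, that is, $u=u\circ\sigma$. As $H$ was arbitrary, $u$ is radial.

This proves A(2), and completes the proof of [GS, Theorem 1.1 and Proposition 1.3].

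**Step 5: the threshold case.** Let $u$ be a positive ground state for some $\beta>\bar\beta$. Put $\xi=1-a_1/A\in(0,1)$ and $b'=\sum_{j\ge2}b_j$. Applying (8) to $(u_1,\sqrt s\,u_2,\dots,\sqrt s\,u_K)$ gives
$$b_1+s^rb'+K\beta P\,s^{(K-1)q/2}\le A\,(1-\xi+s\xi)^r\qquad(s>0),$$
with equality at $s=1$. Compare second derivatives at $s=1$. Since $(K-1)q/2\ge1$, we get $b'\le A\xi^2$.

As $b_1\le A$, (4) now gives $mP\le A\xi^{2(K-1)/K}\le A\xi^{4/3}$. Summing $a_j=b_j+\beta P$ over $j\ge2$ yields $\xi\le(1+K\beta/m)\xi^{4/3}$. The same argument applies to every index, so
$$1-a_i/A\ge(1+K\beta/m)^{-3}\quad\text{for all }i.\tag{9}$$

Take positive radial ground states $u^n$ for $\beta_n\downarrow\bar\beta$. The numbers $A(u^n)$ are less than $\alpha$, and they stay away from $0$ because $F_{\beta_n}\le CA^r$. Along a subsequence, $u^n\rightharpoonup u$ and $A(u^n)\to L_*\in(0,\alpha]$. By (8) at $\bar\beta$,
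$$L_*=F_{\bar\beta}(u)\le\alpha^{1-r}A(u)^r\le\alpha^{1-r}L_*^r\le L_*.$$
So $A(u)=L_*=\alpha$, the convergence is strong, and $u$ attains $\ell_{\bar\beta}$. By (9), $u$ has at least two nonzero components. Hence $K\bar\beta P=D>0$ by (7) and Step 1. Step 3 now gives A(3). ∎

## 4. Proof of Theorem B

We minimize the squared norm $A$ on the relaxed set
$$\mathcal R_\beta=\{u\text{ radial}:\ u_i\ne0,\ \ G_i:=a_i-b_i-\beta P\le0\ \text{ for all }i\}\supset\mathcal M_\beta^{\rm rad}.$$
Lin and Wei [LW] used such a relaxation for weakly attractive pairwise coupling. Here it works for both signs of $\beta$, by the following lemma.

**Lemma.** *Let $u$ minimize $A$ on $\mathcal R_\beta$, and put $e_j=p-2-p\beta P/a_j$. Suppose that all $e_j\ne0$ and $\sum1/e_j\ne0$, as happens when all $e_j>0$. Then $u$ solves (1). Consequently $u\in\mathcal M_\beta^{\rm rad}$ and $k_\beta^{\rm rad}=\kappa A(u)$.*

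*Proof for $q>1$.* We apply the Fritz John multiplier rule, which needs no constraint qualification. It gives $\gamma_0,\dots,\gamma_K\ge0$, not all zero, such that $\gamma_iG_i(u)=0$ for $i\ge1$ and
$$\gamma_0A'(u)\varphi+\sum_{i=1}^K\gamma_iG_i'(u)\varphi=0\quad\text{for all radial }\varphi.$$
Let $\bar\gamma$ be the mean of $\gamma_1,\dots,\gamma_K$. Testing with $\varphi^j=(0,\dots,u_j,\dots,0)$ gives
$$2\gamma_0a_j+\gamma_j(2a_j-pb_j)-p\bar\gamma\beta P=0.$$
Substitute $\gamma_jb_j=\gamma_j(a_j-\beta P)$ and divide by $a_j$:
$$e_j(\gamma_j-\bar\gamma)=2\gamma_0-(p-2)\bar\gamma\qquad(j=1,\dots,K).\tag{10}$$
Dividing by $e_j$ and summing over $j$ shows that the right side is zero. Hence $\gamma_j=\bar\gamma$ for all $j\ge1$, and $\gamma_0=(r-1)\bar\gamma$. In particular $\bar\gamma>0$.

Since $(r-1)A+\sum G_i=pI_\beta$, we obtain $I_\beta'(u)\varphi=0$ for radial $\varphi$. Averaging $\varphi$ over rotations extends this to all $\varphi$.

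*Proof for $q=1$.* Let primes denote the formal derivatives, computed with $\operatorname{sgn}0=0$. By dominated convergence, the right derivative of $P$ in the direction $\varphi$ is $P'(u)\varphi+T(\varphi)$, where $T$ is the seminorm
$$T(\varphi)=\sum_i\int_{\{u_i=0\}}|\varphi_i|\prod_{j\ne i}|u_j|.$$
Consider the convex functions $h_0=A'(u)$ and, for those $i$ with $G_i(u)=0$, $h_i=G_i'(u)+|\beta|T$. By minimality, no radial $\varphi$ makes them all negative. So the open convex set
$$\{y:\ \text{there is a radial }\varphi\text{ with }y_i>h_i(\varphi)\text{ for all these indices}\}$$
misses the origin. Separating it from the origin gives multipliers as before, now with $\sum\gamma_ih_i(\varphi)\ge0$ for radial $\varphi$.

Since $T(\pm\varphi^j)=0$, identity (10) is unchanged. Using $\pm\varphi$, we conclude that $|I_\beta'(u)\varphi|\le|\beta|T(\varphi)$ for radial $\varphi$. This extends to all $\varphi$, because averaging over rotations does not increase $T$.

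Thus $-\Delta u_i+\lambda_iu_i-f_i(u)$ is a function in $L^{p/(p-1)}$ that vanishes a.e. outside $\{u_i=0\}$. In particular $u_i\in W^{2,p/(p-1)}_{\rm loc}$, so $\Delta u_i=0$ a.e. on $\{u_i=0\}$. The function therefore vanishes a.e. on that set too. ∎

**Proof of B(2) and B(3).** In each case we first obtain a number $0\le\theta<1-2/p$ such that
$$\beta P\le\theta a_j\quad\text{for all }j.\tag{11}$$

If $\beta<0$, take $\theta=0$. The set $\mathcal R_\beta$ is nonempty: take large multiples of radial functions with disjoint supports.

If $\beta>0$, then $(w_1,\dots,w_K)\in\mathcal R_\beta$, so we may restrict the minimization to $A\le\Lambda$. By (4),
$$\beta P\le\theta\Lambda\prod_j(a_j/\Lambda)^{q/2},\qquad \theta:=\frac\beta m\Big(\frac\Lambda\alpha\Big)^{r-1}=\Big(1-\frac2p\Big)\frac{\beta}{\beta_*}.\tag{12}$$
For $q\ge2$, $\beta<\beta_*$ and $A\le\Lambda$, this gives (11).

By (11) and the constraints, $b_j\ge(1-\theta)a_j$. By (5), each $b_j$ is then bounded away from zero. So the set on which we minimize is sequentially weakly closed, and $A$ has a minimizer $u$ on it. Taking absolute values, we may assume $u\ge0$.

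By (11), all $e_j>0$. The Lemma shows that $u$ is a solution attaining $k_\beta^{\rm rad}$.

If $\beta>0$, this solution is positive. Moreover, symmetrization maps $\mathcal M_\beta$ into $\mathcal R_\beta$ without increasing $A$, so $k_\beta=k_\beta^{\rm rad}$. ∎

**Proof of B(1).** This is essentially the argument of [GS]. On $\mathcal M_\beta$ we have $a_i\le b_i$, so $A\ge\Lambda$. Equality would make every $u_i$ a scalar minimizer. Then $a_i=b_i$ forces $P=0$, while the absence of zeros forces $P>0$. So $A>\Lambda$ on $\mathcal M_\beta$.

Conversely, choose nonzero $u_i\in C_c^\infty$ with $a_i=b_i<\alpha_i+\varepsilon$, and translate them to have disjoint supports. Then $u\in\mathcal M_\beta$ and $A<\Lambda+K\varepsilon$. ∎

*Comparison of constants.* In our notation, the explicit constant in [GS, Theorem 1.7] is
$$m\,\frac{p-2}{2(p-q)}\Big(\frac{\kappa\alpha}{2\bar C}\Big)^{r-1},$$
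where $\bar C$ is an upper bound for all the levels $k_\beta^{\rm rad}$. By B(1), $\bar C\ge\kappa\Lambda$. Since $2(p-q)>p$, their constant is smaller than $\beta_*$.

## 5. Proof of Theorem C

**Step 1: convergence.** For $\beta<0$, the sets $\mathcal R_\beta$ are sequentially weakly closed, by Section 4. As $\beta\downarrow-\infty$ they decrease to the nonempty set
$$\mathcal R_{-\infty}=\{u\text{ radial}:\ P=0,\ u_i\ne0,\ a_i\le b_i\ \text{ for all }i\}.$$
Shrinking components maps $\mathcal R_{-\infty}$ into $\mathcal M_{-\infty}$, and strictly lowers $A$ unless the point is already in $\mathcal M_{-\infty}$. So $A$ has the same infimum and the same minimizers on these two sets.

Let $\beta_n\to-\infty$ and let $u^n$ attain $k_{\beta_n}^{\rm rad}$. By Section 4, $u^n$ minimizes $A$ on $\mathcal R_{\beta_n}$, so $\kappa A(u^n)\le k_{-\infty}$. A subsequence converges weakly to some $u$. This limit lies in every $\mathcal R_\beta$ with $\beta<0$, hence in $\mathcal R_{-\infty}$. Therefore
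$$k_{-\infty}\le\kappa A(u)\le\liminf\kappa A(u^n)\le\limsup\kappa A(u^n)\le k_{-\infty}.$$
So $u$ is a minimizer, the levels converge, and $u^n\to u$ strongly. Finally, $\beta_nP(u^n)=a_1(u_1^n)-b_1(u_1^n)\to0$. This proves C(1).

**Step 2: two components separate.** Let $v$ be a minimizer. Radial $H^1$ functions are continuous away from the origin, so each set $J_i=\{\rho>0:v_i(\rho)\ne0\}$ is open and nonempty.

Each $J_i$ is an interval. Otherwise, cut $v_i$ at a zero lying between two points of $J_i$. This splits $v_i$ into two nonzero radial $H^1$ functions, over which $a_i$ and $b_i$ are additive. One of the two pieces satisfies $a_i\le b_i$. Keeping only that piece lowers $A$ within $\mathcal R_{-\infty}$, a contradiction. In particular each $v_i$ has one sign, and we may assume $v\ge0$.

Since $P=0$, the intervals $J_i$ have no common point. So the interval with the largest left endpoint is disjoint from the one with the smallest right endpoint. After relabelling, $v_1v_2=0$.

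For $j\ge3$, we can now replace $v_j$ by $w_j$ without leaving $\mathcal R_{-\infty}$. Hence $a_j(v_j)\le\alpha_j$, and $v_j$ is a positive scalar ground state.

**Step 3: the separated pair.** The energy of (2) is the $C^1$ functional $E(z)=I_0(z^+,z^-,0,\dots,0)$. Every radial sign-changing solution of (2) lies in
$$Z=\{z\text{ radial}:\ z^\pm\ne0,\ a_1(z^+)=b_1(z^+),\ a_2(z^-)=b_2(z^-)\}.$$
For $z\in Z$ we have $(z^+,z^-,v_3,\dots,v_K)\in\mathcal M_{-\infty}$. So $z_0=v_1-v_2$ minimizes $E$ on $Z$. It remains to show that $E'(z_0)=0$, which we do by a standard perturbation (cf. [LWW]).

Suppose $E'(z_0)\varphi<0$ for some $\varphi$. By averaging, we may take $\varphi$ radial. Put $z_{s,t,\varepsilon}=sv_1-tv_2+\varepsilon\varphi$. Choose $\delta\in(0,1)$ such that $E'(z_{s,t,\varepsilon})\varphi<0$ for all $(s,t)\in Q=[1-\delta,1+\delta]^2$ and $0\le\varepsilon\le\delta$. Consider the map
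$$(s,t)\mapsto\big((a_1-b_1)(z_{s,t,\varepsilon}^+),\ (a_2-b_2)(z_{s,t,\varepsilon}^-)\big).$$
For $\varepsilon=0$ it equals $\big((s^2-s^p)a_1(v_1),\,(t^2-t^p)a_2(v_2)\big)$. Each coordinate has strictly opposite signs on the corresponding pair of opposite sides of $Q$.

The maps $z\mapsto z^\pm$ are continuous in $H^1$. So for small $\varepsilon>0$ these signs persist, and $z_{s,t,\varepsilon}^\pm\ne0$ on $Q$. By the Poincaré–Miranda theorem, a continuous map with these signs has a zero $(s,t)\in Q$. Then $z_{s,t,\varepsilon}\in Z$, but
$$E(z_{s,t,\varepsilon})<E(z_{s,t,0})=\Big(\frac{s^2}2-\frac{s^p}p\Big)a_1(v_1)+\Big(\frac{t^2}2-\frac{t^p}p\Big)a_2(v_2)\le E(z_0).$$
This contradiction proves C(2). ∎

## 6. Proof of Theorem D

**Part (1).** Put $c=(2-q)/(p-q)\in(0,1)$. With $\theta$ as in (12), the hypothesis reads
$$\theta\Lambda<(1-2/p)\,c^{1/(r-1)}\alpha.\tag{13}$$
In particular $\theta<1-2/p$.

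Take a nonnegative minimizing sequence for $A$ in $\mathcal R_\beta\cap\{A\le\Lambda\}$. After passing to a subsequence and relabelling, it converges weakly to some $u$, and $a_1$ is always the smallest of the $a_i$. By (12), along the sequence,
$$\beta P\le\theta\sqrt{a_1a_j}\le\theta a_j\qquad(j\ge2).\tag{14}$$
As in Section 4, it follows that $u_j\ne0$ for $j\ge2$.

Suppose $u_1=0$. Then $P(u)=0$ and $a_j(u_j)\le b_j(u_j)$ for $j\ge2$, so $\inf_{\mathcal R_\beta}A\ge\Lambda-\alpha_1$. To contradict this we switch on a small component, as in the two-component case [M]. Consider
$$(\varepsilon w_1,tw_2,\dots,tw_K),\qquad t^2=1-\frac{2\alpha_1\varepsilon^2}{\Lambda-\alpha_1}.$$
For this vector, each $a_i-b_i$ is $O(\varepsilon^2)$, while $\beta P$ is at least a positive multiple of $\varepsilon^q$. Since $q<2$, it lies in $\mathcal R_\beta$ for small $\varepsilon>0$. But it has $A=\Lambda-\alpha_1-\alpha_1\varepsilon^2$, a contradiction.

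So $u$ is a minimizer in $\mathcal R_\beta$, the convergence is strong, and (14) holds for $u$. Thus $0<e_j\le p-2$ for $j\ge2$. There are two cases.

- If $b_1\ge ca_1$, then (5), (12) and (13) give $\beta P\le\theta\Lambda<(1-2/p)a_1$. So $e_1>0$.
- If $b_1<ca_1$, then $\beta P\ge a_1-b_1>\frac{p-2}{p-q}\,a_1$. So $e_1<-\frac{p-2}{K-1}$.

In both cases $\sum1/e_j>0$, and the Lemma applies. Positivity and $k_\beta=k_\beta^{\rm rad}$ follow as in Section 4. ∎

**Part (2).** By the first and last inequalities in (6), it suffices to prove
$$\Phi(x):=\sum_ix_i^r+(K^r-K)\prod_ix_i^{r/K}\le1\qquad\text{for }x_i\ge0,\ \sum_ix_i=1.$$
This belongs to a known family of inequalities between power means and the geometric mean (see [WCG]), and I do not claim it as new. Here is a proof.

We have $\Phi\le1$ on the boundary of the simplex, and $\Phi=1$ at its barycentre. Suppose the maximum $M$ of $\Phi$ exceeds $1$. It is then attained at an interior point other than the barycentre. By Lagrange's rule and Euler's identity, $Mx_i-x_i^r$ is independent of $i$ at that point. So its largest coordinate $x$ and its smallest coordinate $y<x$ satisfy
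$$x^r-y^r=M(x-y)>x-y.\tag{15}$$

Since $K\ge3$, we have $x+2y\le1$. With $\tau=\sqrt y/(\sqrt x+\sqrt y)\in(0,1)$,
$$\Big(\frac{x^{3/2}-y^{3/2}}{x-y}\Big)^2=x+(2-2\tau+\tau^2)y\le x+2y\le1.$$
Hence $x(1-\sqrt x)\ge y(1-\sqrt y)$. Convexity of $s\mapsto s^{2r-2}$ gives
$$\frac{1-x^{r-1}}{1-\sqrt x}\ge\frac{1-y^{r-1}}{1-\sqrt y}.$$
Multiplying these two inequalities yields $x-x^r\ge y-y^r$, which contradicts (15).

If all pairs $(\lambda_i,\mu_i)$ coincide, then $u=(w_1,\dots,w_1)$ has $D=(K^r-K)\alpha$ and $P=\alpha/m$. So equality holds in the bound. ∎

## References

- [BS] J. Busca, B. Sirakov, *Symmetry results for semilinear elliptic systems in the whole space*, J. Differential Equations 163 (2000).
- [BWW] T. Bartsch, T. Weth, M. Willem, *Partial symmetry of least energy nodal solutions to some variational problems*, J. Anal. Math. 96 (2005).
- [FGS1] H. Fan, L. Giaretto, N. Soave, *On a critical nonlinear Schrödinger system with K-wise interaction: the cooperative case*, arXiv:2611.25177.
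- [FGS2] H. Fan, L. Giaretto, N. Soave, *On least energy solutions for a critical nonlinear Schrödinger system with K-wise interaction: the competitive case*, arXiv:2611.24828.
- [GS] L. Giaretto, N. Soave, *On least energy solutions for a nonlinear Schrödinger system with K-wise interaction*, arXiv:2507.03480.
- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
- [LL] E. Lieb, M. Loss, *Analysis*, 2nd ed., AMS, 2001.
- [LW] T.-C. Lin, J. Wei, *Ground state of N coupled nonlinear Schrödinger equations in $\mathbb R^n$, $n\le3$*, Comm. Math. Phys. 255 (2005), 629–653.
- [LWW] J.-Q. Liu, Y.-Q. Wang, Z.-Q. Wang, *Solutions for quasilinear Schrödinger equations via the Nehari method*, Comm. Partial Differential Equations 29 (2004).
- [M] R. Mandel, *Minimal energy solutions for cooperative nonlinear Schrödinger systems*, NoDEA 22 (2015).
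- [MMP] L. Maia, E. Montefusco, B. Pellacci, *Positive solutions for a weakly coupled nonlinear Schrödinger system*, J. Differential Equations 229 (2006).
- [W] M. Willem, *Minimax Theorems*, Birkhäuser, 1996.
- [WCG] J. Wen, S. S. Cheng, C. Gao, *Optimal sublinear inequalities involving geometric and power means*, Math. Bohem. 134 (2009), 133–149.
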